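\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Hp}{\mathbb{H}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title{The sixth Painlev\'e transcendent, the heat equation,\\
and uniformization of Picard--Hitchin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

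\begin{abstract}
We give a short proof of Brezhnev's theta-functional uniformization of
the Picard--Hitchin solutions to the sixth Painlev\'e equation.
Hitchin's solution is a zero of the Wronskian of two theta-functions,
and its differential equation follows in a few lines from the heat
equation. The same calculation shows when two solutions coincide.
This yields all the algebraic solutions, their curves, and their
uniformizing groups. No isomonodromic deformations, Okamoto
transformations, or theta-multipliers are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The sixth Painlev\'e equation
\begin{equation}\label{p6}
\begin{aligned}
y_{xx}={}&\frac12\Bigl(\frac1y+\frac1{y-1}+\frac1{y-x}\Bigr)y_x^2
-\Bigl(\frac1x+\frac1{x-1}+\frac1{y-x}\Bigr)y_x\\
&+\frac{y(y-1)(y-x)}{x^2(x-1)^2}
\Bigl\{\alpha-\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}
-\Bigl(\delta-\frac12\Bigr)\frac{x(x-1)}{(y-x)^2}\Bigr\}
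\end{aligned}
\end{equation}
was integrated by Picard \cite{picard} for
$\alpha=\beta=\gamma=\delta=0$ and by Hitchin \cite{hitchin} for
$\alpha=\beta=\gamma=\delta=\frac18$. Brezhnev \cite{B} turned these
solutions into an infinite family of explicitly uniformized curves.
His main result \cite[Sects.~4.1, 4.2]{B} is that the general solution
of Hitchin's case is
\begin{equation}\label{main}
x=\frac{\vartheta_4^4}{\vartheta_3^4},\qquad
y=\frac{\vartheta_4^2}{\vartheta_3^2}\,\frac{\theta_2}{\theta_1^2}
\biggl\{\frac{\pi\,\vartheta_2^2\,\theta_3\,\theta_4}
{\theta_1'+2\pi\ri A\,\theta_1}-\theta_2\biggr\},
\end{equation}
where $\theta_k,\theta_1'$ are taken at $(A\tau+B|\tau)$, and that for
$(A,B)=\bigl(\frac{\nu}{2N},\frac{\mu}{2N}\bigr)$ these single-valued
functions of $\tau$ parametrize the algebraic solutions. The resulting
curves are isomorphic to those of Picard's case. A companion theorem
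\cite[Sect.~6.2]{B} describes their groups. We give a short proof of
these statements.

\subsection{Motivation}

\subsubsection{Known proofs}

In \cite{B}, formula \eqref{main} is obtained by rewriting Hitchin's
formula, and algebraicity is carried over from Picard's case by an
Okamoto transformation. The groups are found from the transformation
law of theta-functions, multipliers included. The main difficulty thus
lies in Hitchin's formula. The proofs of it known to us are of three
kinds.

The first uses the theory of isomonodromic deformations and solves an
auxiliary linear problem. This is a Schlesinger system in
\cite{hitchin,KK,DIKZ}, and a Lam\'e equation with apparent
singularities in the work of Takemura \cite{takemura} and of Chen, Kuo
and Lin \cite{CKL}. The second applies a birational transformation of
Okamoto \cite{okamoto} to Picard's solution. One must then establish
that transformation and differentiate Picard's solution with respect
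to the modulus. Dragovi\'c and Shramchenko \cite{DS} give this route a
geometric form by means of Rauch's variational formulae. The third is
verification by the differentiation rules for theta-functions,
theta-constants and elliptic integrals \cite{B2}. Both \cite{B2} and
\cite{CKL} remark on the difficulty of checking the formula directly.

\subsubsection{The heat equation}

We start from the description of Hitchin's solution as a zero of an
Abelian differential of the third kind \cite{poncelet,DS}. This
differential is $d\ln(f/g)$, where $f$ and $g$ are theta-functions. We
normalize them so that both solve the heat equation. The motion of a
zero of $f'g-fg'$ is then governed by a local lemma, whose proof is a
comparison of three Laurent coefficients. No elliptic function has to
be differentiated with respect to $\tau$.

The ideas behind the lemma are old. They are the Darboux transformation
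of the heat equation \cite{matveev} and Krichever's derivation of the
Calogero--Moser equations from the motion of poles \cite{krichever};
see also \cite{HHJK} for zeros under the heat flow. What we add is the
observation that this calculation, being local, still applies when the
time is the modulus of the torus, and that it then gives Hitchin's
solution. We have not found this derivation in the literature.

The list of solutions obtained below is known
\cite{hitchin,takemura,CKLW}. So is the link between algebraic
solutions, torsion points and modular curves
\cite{poncelet,mazzocco,boalch,CKLW}. We prove these facts along the
way. Besides textbook material on elliptic and modular functions, the
only result we quote is Painlev\'e's change of variables \eqref{subs},
which holds for all parameters and is also the starting point of
\cite{B}.

\subsection{Outline of the work}

Section~\ref{back} fixes notation, and Sect.~\ref{wron} contains the
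lemma. The main result is proved in Sect.~\ref{unif}
(Theorems~\ref{T1} and \ref{T2}), together with the converse statement
that there are no other algebraic solutions. Section~\ref{groups}, on
which the main result does not depend, proves the theorem on groups.
That theorem requires some care about the ambient group: it holds in
$\mathrm{PSL}_2(\Z)$, and we show that in $\mathrm{PSL}_2(\R)$ it has
exactly one exception. The applications in the later sections of
\cite{B} are not considered here.

\section{Background material}\label{back}

\subsection{Notation}

Let $\tau$ lie in the upper half-plane $\Hp$, and put
$q=\re^{\pi\ri\tau}$ and $\Lambda=\Z+\tau\Z$. The functions $\wp$ and
$\zeta$ belong to the lattice $\Lambda$ (in \cite{B} they belong to
$2\Lambda$), and
$$
e_1=\wp\bigl(\tfrac12\bigr),\qquad e_2=\wp\bigl(\tfrac\tau2\bigr),\qquad
e_3=\wp\bigl(\tfrac{1+\tau}2\bigr).
$$
The increments of $\zeta$ over the periods $1$ and $\tau$ are $\eta_1$
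and $\eta_2=\tau\eta_1-2\pi\ri$. Jacobi's functions $\theta_k(z|\tau)$
are normalized so that $\theta_1$ has its zeros on $\Lambda$, and
$\vartheta_k=\theta_k(0|\tau)$. A prime on a function of $z$ means
$\partial_z$. With the time variable
$$
t=\frac{\tau}{4\pi\ri},
$$
each $\theta_k$ solves the heat equation $\phi_t=\phi''$. The odd
function $L=\theta_1'/\theta_1=\zeta(z)-\eta_1z$ satisfies
$$
L'=-\wp-\eta_1,\qquad L(z+1)=L(z),\qquad L(z+\tau)=L(z)-2\pi\ri .
$$
We shall use the classical addition theorem
\begin{equation}\label{add}
L(z+u)+L(z-u)=2L(z)+\frac{\wp'(z)}{\wp(z)-\wp(u)}
\end{equation}
and the conversion formulae \cite[Chs.~XX, XXI]{WW}
\begin{equation}\label{conv}
\begin{gathered}
e_1-e_2=\pi^2\vartheta_3^4,\qquad e_1-e_3=\pi^2\vartheta_4^4,\\
\wp-e_1=\pi^2\vartheta_3^2\vartheta_4^2\,\frac{\theta_2^2}{\theta_1^2},
\qquad
\wp'=-2\pi^3\vartheta_2^2\vartheta_3^2\vartheta_4^2\,
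\frac{\theta_2\theta_3\theta_4}{\theta_1^3}.
\end{gathered}
\end{equation}

We write $\Gamma(1)=\mathrm{PSL}_2(\Z)$. Its principal congruence
subgroup $\Gamma(2)$ is freely generated by $U=\smat1201$ and
$S=\smat1021$. For row vectors $v,\tilde v\in\C^2$, the notation
$\tilde v\sim v$ means $\tilde v\equiv\pm v\pmod{\Z^2}$.

\subsection{The $\wp$-form and Picard's solution}

By a theorem of Painlev\'e \cite{painleve} (see
\cite[Theorem~1.4]{manin}), the substitution
\begin{equation}\label{subs}
x=\frac{e_3-e_1}{e_2-e_1}=\frac{\vartheta_4^4}{\vartheta_3^4},\qquad
y=\frac{\wp(p)-e_1}{e_2-e_1}
\end{equation}
makes \eqref{p6} equivalent to the following equation for $p(\tau)$:
$$
-4\pi^2p_{\tau\tau}=\alpha\,\wp'(p)+\beta\,\wp'\bigl(p+\tfrac12\bigr)
+\gamma\,\wp'\bigl(p+\tfrac\tau2\bigr)
+\delta\,\wp'\bigl(p+\tfrac{1+\tau}2\bigr).
$$
Here $x\colon\Hp\to\C\setminus\{0,1\}$ is the universal covering, with
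group $\Gamma(2)$. As usual, $y\equiv0,1,x,\infty$ are not counted as
solutions; thus $2p\notin\Lambda$ for generic $\tau$.

In Picard's case $p=A\tau+B$, where
$v=(A,B)\in\C^2\setminus\frac12\Z^2$. By \eqref{conv} the solutions are
\begin{equation}\label{pic}
P_v=-\frac{\vartheta_4^2}{\vartheta_3^2}\,
\frac{\theta_2^2(A\tau+B|\tau)}{\theta_1^2(A\tau+B|\tau)} .
\end{equation}
We have $P_{\tilde v}=P_v$ if and only if $\tilde v\sim v$. Indeed, if
$P_{\tilde v}=P_v$, then one of the countably many linear relations
$\tilde A\tau+\tilde B=\pm(A\tau+B)+m\tau+n$ holds for infinitely many
$\tau$, and hence identically.

The sum of the four $\wp'$-functions above is $8\wp'(2p)$, as the series
for $\wp'$ shows. Hitchin's case is therefore the equation
\begin{equation}\label{CM}
p_{tt}=4\,\wp'(2p).
\end{equation}

\section{Zeros of a Wronskian}\label{wron}

\begin{lemma}\label{L1}
Let $f$ and $g$ be holomorphic solutions of $\phi_t=\phi''$ near a
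point of a holomorphic curve $z=p(t)$. Suppose that $g$ does not vanish
there and that
$$
f'g-fg'=(z-p)^m\,\re^{h(z,t)},
$$
with $h$ holomorphic and $m\geqslant1$. Then $m=1$, and along $z=p$ we
have
\begin{equation}\label{motion}
p_t=2\,\frac{g'}{g}-2h',\qquad p_{tt}=-4h'''.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=g'/g$, so that $\ell_t=\ell''+2\ell\ell'$. The function
$\psi=f'-\ell f$ satisfies
$$
\psi_t-\psi''=2\ell'f'-(\ell_t-\ell'')f=2\ell'\psi .
$$
Now $\psi=(z-p)^m\re^{\chi}$ with $\chi=h-\ln g$, and the last equation
becomes
$$
\chi_t=\chi''+\chi'^{\,2}+2\ell'+\frac{m\,(2\chi'+p_t)}{z-p}
+\frac{m(m-1)}{(z-p)^2}.
$$
The poles must cancel, so $m=1$ and $p_t=-2\chi'(p)$. This is the first
formula. The first fraction now equals
$2\chi''(p)+\chi'''(p)(z-p)+\cdots$. Differentiating in $z$ at $z=p$,
we get $\chi'_t=2\chi'''+2\chi'\chi''+2\ell''$. Hence
\[
p_{tt}=-2\,(\chi'_t+\chi''p_t)=-4\,(\chi'''+\ell'')=-4h'''.\qedhere
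\]
\end{proof}

\section{Uniformization of Picard--Hitchin curves}\label{unif}

\subsection{Hitchin's solution}

For $v=(A,B)\in\C^2$ put $u=A\tau+B$ and
$$
\Theta_v(z,\tau)=\re^{\pi\ri A^2\tau+2\pi\ri Az}\,\theta_1(z+u|\tau),
\qquad
Z_v=L(u)+2\pi\ri A=\zeta(u)-A\eta_2-B\eta_1 .
$$
The function $\Theta_v$ solves the heat equation, because $\theta_1$
does. The function $Z_v$ is Hecke's form of weight one; see
\cite{CKLW}.

\begin{theorem}\label{T1}
For $v\in\C^2\setminus\frac12\Z^2$, the function $y=H_v(\tau)$ defined
by \eqref{main} is meromorphic on $\Hp$ and solves Hitchin's case of
\eqref{p6}. This is the general solution: for each $\tau_0$ and each
initial value $p(\tau_0)\notin\frac12\Lambda$ in \eqref{CM}, all but
four initial velocities are attained. Moreover, $H_{\tilde v}=H_v$ if
and only if $\tilde v\sim v$.
\end{theorem}

\begin{proof}
Take $f=\Theta_v$ and $g=\Theta_{-v}$. Discard the discrete set of
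$\tau$ for which $2u\in\Lambda$. By \eqref{add}, with $z$ and $u$
interchanged,
\begin{equation}\label{w}
\frac{f'}{f}-\frac{g'}{g}=L(z+u)-L(z-u)+4\pi\ri A
=2Z_v-\frac{\wp'(u)}{\wp(z)-\wp(u)} .
\end{equation}
This even elliptic function has simple poles at $\pm u$. Its two zeros
$\pm p$ are given by Hitchin's formula
\begin{equation}\label{hit}
\wp(p)=\wp(u)+\frac{\wp'(u)}{2Z_v},
\end{equation}
which turns into \eqref{main} on inserting \eqref{conv} and
\eqref{subs}. Multiplying \eqref{w} by $fg$ removes the poles and gives
\begin{equation}\label{W}
W:=f'g-fg'=c(\tau)\,\theta_1(z-p)\,\theta_1(z+p),\qquad
c\ne0,\quad g(p)\ne0 .
\end{equation}
A zero of $W$ at a point of $\frac12\Lambda$ is double, so by
Lemma~\ref{L1} it cannot persist for all $\tau$. Hence
$2p\notin\Lambda$ outside a discrete set of $\tau$. In particular
$Z_v\not\equiv0$, and $H_v$ is meromorphic. Outside that set $p$ is a
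simple zero, so it is locally holomorphic in $\tau$, and
Lemma~\ref{L1} applies with
$$
h=\ln c+\ln\frac{\theta_1(z-p)}{z-p}+\ln\theta_1(z+p).
$$
The middle term is even in $z-p$. Therefore $h'(p)=L(2p)$ and
$h'''(p)=-\wp'(2p)$, and \emph{the second formula in \eqref{motion} is
equation \eqref{CM}}.

The remaining assertions come from the first formula in
\eqref{motion}. At $z=p$ we have $2g'/g=f'/f+g'/g=L(p+u)+L(p-u)$, so by
\eqref{add}
\begin{equation}\label{vel}
p_t=2L(p)-2L(2p)+\frac{\wp'(p)}{\wp(p)-\wp(u)} .
\end{equation}
Fix $\tau_0$ and $p\notin\frac12\Lambda$. Since $\wp'(p)\ne0$, each
velocity $p_t$ determines exactly one value
$\wp(u)\in\mathbb P^1\setminus\{\wp(p)\}$. Four velocities give
$2u\in\Lambda$. For any other velocity, choose $u$, find $A$ from the
vanishing of the middle expression in \eqref{w} at $z=p$, and put
$B=u-A\tau_0$. Then $H_v$ has the prescribed initial data.

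The only freedom here is to replace $u$ by $\pm u+m\tau_0+n$, which
replaces $v$ by $\pm v+(m,n)$. Taking $\tau_0$ generic, we see that
$H_{\tilde v}=H_v$ implies $\tilde v\sim v$. The converse is clear from
\eqref{hit}.
\end{proof}

\begin{remark}
In the variable $x$ one has $\tau=\ri K(\sqrt x)/K'(\sqrt x)$, where
$K,K'$ are the complete elliptic integrals, and
$\vartheta_4^2/\vartheta_3^2=\sqrt x$. Replacing $A$ by $-\ri A$ in
\eqref{main} gives the form of the general solution stated in
\cite[Sect.~4.1]{B}.
\end{remark}

\subsection{The four remaining velocities}

The next statement is needed only to show that no algebraic solution
has been missed.

\begin{proposition}\label{P1}
The solutions of \eqref{CM} not covered by Theorem~\ref{T1} are given by
\begin{equation}\label{exc}
\wp(p+u)=-\frac{C\eta_2+D\eta_1}{C\tau+D},\qquad
u\in\bigl\{0,\tfrac12,\tfrac\tau2,\tfrac{1+\tau}2\bigr\},\quad
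(C:D)\in\mathbb P^1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $v\in\frac12\Z^2$ correspond to $u$. Take the solutions
$g=\Theta_v$ and $f=(C\partial_A+D\partial_B)\Theta_v$ of the heat
equation. Then
$$
(f/g)'=-(C\tau+D)\,\wp(z+u)-(C\eta_2+D\eta_1).
$$
For $C\tau+D\ne0$ this is an even elliptic function with a double pole
at $u$, and its zeros $\pm p$ are given by \eqref{exc}. Since
$2v\in\Z^2$, the function $\Theta_{-v}$ is a constant multiple of
$\Theta_v$. Hence $W=g^2(f/g)'$ again has the form \eqref{W}, and
$2g'/g=L(z+u)+L(z-u)$. As before we obtain \eqref{CM} and \eqref{vel},
now with $2u\in\Lambda$. At $\tau_0$ the right side of \eqref{exc} is a
nonconstant linear fractional function of $(C:D)$, so every initial
value $p\notin\frac12\Lambda$ occurs for each of the four $u$.
\end{proof}

\subsection{Uniformization of the algebraic solutions}

Let $y_v$ stand for either $P_v$ or $H_v$. Thus
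$y_v=(R_v-e_1)/(e_2-e_1)$, where $R_v$ is $\wp(u)$ or the right side of
\eqref{hit}.

Let $\sigma=\smat abcd\in\mathrm{SL}_2(\Z)$ and $J=c\tau+d$. The
substitution $\tau\mapsto\sigma\tau$ divides the lattice by $J$. It
also replaces $v$ by $v\sigma$ in $u=A\tau+B$ and divides the result
by $J$. By homogeneity, $\wp(u)$, $\wp'(u)$ and $A\eta_2+B\eta_1$ go
over into the same quantities for $v\sigma$, multiplied by $J^2$, $J^3$
and $J$; the last rule holds for $\zeta(u)$ and $Z_v$ as well. Hence
$R_v(\sigma\tau)=J^2R_{v\sigma}(\tau)$. The $e_k$ are the values of
$\wp(u)$ at the three vectors of order two, which $\sigma$ permutes.
Consequently
\begin{equation}\label{law}
y_v\circ\sigma=\frac{R_{v\sigma}-e_j}{e_k-e_j},
\end{equation}
where the six ordered pairs $(j,k)$ correspond bijectively to the six
classes of $\sigma$ modulo $2$. In particular,
$y_v\circ\sigma=y_{v\sigma}$ for $\sigma\in\Gamma(2)$. Since $y_v$
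determines $v$ up to $\sim$, \emph{the stabilizer of $P_v$ in
$\Gamma(2)$, and that of $H_v$, is the group}
$$
\Gamma_v=\{\sigma\in\Gamma(2):\ v\sigma\sim v\}.
$$

\begin{theorem}\label{T2}
The algebraic solutions of Hitchin's case are exactly the $H_v$ with
$$
v=\Bigl(\frac{\nu}{2N},\frac{\mu}{2N}\Bigr)\in\Q^2\setminus\tfrac12\Z^2,
\qquad \nu,\mu,N\in\Z ,
$$
and those of Picard's case are the $P_v$ with the same $v$. The
single-valued functions $x(\tau)$, $y_v(\tau)$ parametrize the curve
$F(x,y)=0$ of such a solution. They generate the function field of the
compactification $X_v$ of $\Hp/\Gamma_v$, so $X_v$ is the Riemann
surface of this curve.
\end{theorem}

\begin{proof}
Every solution has been exhibited as a meromorphic function $y$ on
$\Hp$, and its branches are the functions $y\circ\sigma$ with
$\sigma\in\Gamma(2)$. An algebraic solution has finitely many branches,
so it is fixed by $U^m$ and $S^m$ for some $m\geqslant1$. For $y_v$
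this gives $vU^{2m}\equiv vS^{2m}\equiv v\pmod{\Z^2}$, that is,
$4mA,\,4mB\in\Z$. On the solutions \eqref{exc}, the homogeneity rules
show that $\sigma\in\Gamma(2)$ acts by $(C:D)\mapsto(C:D)\sigma$. For a
given $u$, distinct points $(C:D)$ give distinct solutions. As $U^m$
and $S^m$ have no common fixed point on $\mathbb P^1$, none of these
solutions is algebraic.

Conversely, let $v$ be rational. Then $\Gamma_v$ has finite index
$\kappa$ in $\Gamma(2)$. For each $\sigma\in\Gamma(1)$, formula
\eqref{main} or \eqref{pic} displays $y_{v\sigma}$ as a quotient of
convergent series in a root of $q$. By \eqref{law}, $y_v\circ\sigma$ is
a rational function of $x$ and $y_{v\sigma}$, so it is such a quotient
too. Thus $y_v$ is meromorphic at every cusp, and is a meromorphic
function on $X_v$. The function $x$ has degree $\kappa$ on $X_v$, and
$y_v$ has $\kappa$ distinct branches over the $x$-plane. Hence $x$ and
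$y_v$ are algebraically related and generate the function field.
\end{proof}

Since $X_v$ is the same in both cases, we obtain the following.

\begin{corollary}
For rational $v$ we have $\C(x,P_v)=\C(x,H_v)$. Thus each of the two
solutions is a rational function on the curve of the other, and the two
curves are isomorphic.
\end{corollary}

\section{Group transformations}\label{groups}

Throughout this section $v$ is rational, of order $M\geqslant3$ modulo
$\Z^2$, and $2n=\operatorname{lcm}(2,M)$. In the notation of
Theorem~\ref{T2}, $n$ divides $N$. It is the number denoted by
$\boldsymbol N$ in \cite[Sect.~6.2]{B}.

\subsection{Congruences}

\begin{theorem}\label{T3}
The group $\Gamma_v$ is conjugate in $\Gamma(1)$ to the congruence
subgroup
\begin{equation}\label{cong}
\Bigl\{\pm\smat abcd:\ a\equiv d\equiv1,\ c\equiv0\ (\mathrm{mod}\ 2n),
\quad b\equiv0\ (\mathrm{mod}\ 2)\Bigr\}.
\end{equation}
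It equals this group for $v=(0,\frac1M)$, and its transpose for
$v=(\frac1M,0)$. The surface $X_v$ is isomorphic to that of Picard's
curve with $v=(0,\frac1{2n})$. The index of $\Gamma_v$ in $\Gamma(2)$ is
$$
\kappa=\frac23\,n^2\prod_{l\mid 2n,\ l\ \mathrm{prime}}(1-l^{-2}),
$$
and $\Gamma_v$ is free of rank $\kappa+1$, with computable generators.
\end{theorem}

\begin{proof}
The group $\mathrm{SL}_2(\Z)$ is transitive on the vectors of order $M$
modulo $\Z^2$, and $\Gamma_{v\rho}=\rho^{-1}\Gamma_v\rho$. So we may
take $v=(0,\frac1M)$. Then $v\sigma=(\frac cM,\frac dM)$, and
$v\sigma\sim v$ means $c\equiv0$, $d\equiv\pm1\pmod M$. Together with
$\sigma\in\Gamma(2)$ this is \eqref{cong}. The same calculation for
$v=(\frac1M,0)$ gives the transpose, and for $v=(0,\frac1{2n})$ it
gives \eqref{cong} again. Conjugate groups have isomorphic quotients.

The congruences modulo $2n$ in \eqref{cong} define a subgroup of
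$\Gamma(1)$ of index $2n^2\prod(1-l^{-2})$, half the number of vectors
of order $2n$. The condition on $b$ doubles this index, and
$[\Gamma(1):\Gamma(2)]=6$. This gives $\kappa$.

Finally, draw the graph of the action of $U$ and $S$ on the $\kappa$
classes $\pm v\sigma$ modulo $\Z^2$, $\sigma\in\Gamma(2)$. Each of the
$\kappa+1$ edges outside a spanning tree closes a loop at $v$. By
Schreier's theorem, the words read along these loops freely generate
$\Gamma_v$.
\end{proof}

\subsection{Automorphisms of Picard's function}

It remains to show that Picard's function has no automorphisms outside
$\Gamma(2)$, so that it determines the uniformizing group by itself.

\begin{theorem}\label{T4}
The stabilizer of $P_v$ in $\Gamma(1)$ is $\Gamma_v$. Its stabilizer in
$\mathrm{PSL}_2(\R)$ is also $\Gamma_v$, unless $M=6$ and
$3v\equiv(\frac12,\frac12)\pmod{\Z^2}$.
\end{theorem}

\begin{proof}
We compare the behavior of $P_v$ at the cusps. For $\rho\in\Gamma(1)$
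put $Y_\rho=P_v\circ\rho$, and write $v\rho\sim(r,s)$ with
$0\leqslant r\leqslant\frac12$. Composing $\rho$ with
$\tau\mapsto\tau+1$ interchanges $e_2$ and $e_3$ in \eqref{law}. So
every cusp is $\rho\infty$ for some $\rho$ whose pair $(j,k)$ is
$(1,2)$, $(2,1)$ or $(2,3)$, and we use only such $\rho$. The standard
series
$$
\frac{\wp(z)}{\pi^2}+\frac13=\sum_{m\in\Z}\frac1{\sin^2\pi(z+m\tau)}
-\sum_{m\ne0}\frac1{\sin^2\pi m\tau}
$$
equals $1$, $-8q$, $8q$ at the three half-periods, up to $O(q^2)$. At
$z=r\tau+s$ it equals $\sin^{-2}\pi s+O(q^2)$ if $r=0$, is asymptotic
to $-4\re^{2\pi\ri s}q^{2r}$ if $0<r<\frac12$, and equals
$-8q\cos2\pi s+O(q^2)$ if $r=\frac12$. Hence the leading terms of
$Y_\rho$ as $\tau\to\ri\infty$ are
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(j,k)&r=0&0<r<\frac12&r=\frac12\\\hline
(1,2)&-(1-8q)\cot^2\pi s&1&1\\
(2,1)&1+(1-8q)\cot^2\pi s&0&0\\
(2,3)&q^{-1}/(16\sin^2\pi s)&-\frac14\re^{2\pi\ri s}q^{2r-1}&\sin^2\pi s
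\end{array}
$$
Here $2s\notin\Z$ when $r=0$, because $M\geqslant3$.

Choose $\rho$ with $v\rho\sim(0,\frac1M)$, and let
$\sigma\in\mathrm{PSL}_2(\R)$ preserve $P_v$. The stabilizer of a
nonconstant meromorphic function is discrete. Ours contains $\Gamma_v$,
necessarily with finite index, so it preserves the set of cusps. Thus
$\sigma\rho\infty=\tilde\rho\infty$ for some $\tilde\rho$ as above. The
map $\tilde\rho^{-1}\sigma\rho$ is $\tau\mapsto\lambda\tau+\xi$ with
$\lambda>0$ and $\xi\in\R$, and
\begin{equation}\label{aff}
Y_{\tilde\rho}(\lambda\tau+\xi)=Y_\rho(\tau).
\end{equation}
Such a substitution preserves the limit at $\ri\infty$ and the absolute
value of the leading coefficient.

In the column $r=0$ the three limits are negative, greater than $1$,
and infinite, respectively, and the leading coefficient determines
$\pm s$. In the other columns either the limit lies in $[0,1]$, or it
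is infinite and the leading coefficient has absolute value $\frac14$.
Therefore $\tilde\rho$ has the same pair $(j,k)$ as $\rho$, and
$v\tilde\rho\sim(0,\frac1M)$, except possibly when $(j,k)=(2,3)$ and
$\sin^2(\pi/M)=\frac14$. In that case $M=6$, and $\rho$ sends
$(\frac12,\frac12)$ to $(0,\frac12)\equiv3v\rho$; this is the exception
in the statement. If $\sigma\in\Gamma(1)$, then $\lambda=1$, so the
exponent of $q$ is preserved too and no exception arises.

It follows that $\tilde\rho\rho^{-1}\in\Gamma_v$, whence
$Y_{\tilde\rho}=Y_\rho$. The first nonconstant term of $Y_\rho$ is a
multiple of $q^{\pm1}$, so \eqref{aff} forces $\lambda=1$ and
$\xi\in2\Z$. Since $U\in\Gamma_{v\rho}$, we conclude that
$\sigma=(\tilde\rho\rho^{-1})(\rho\,U^{\xi/2}\rho^{-1})\in\Gamma_v$.
\end{proof}

\begin{example}
The exception does occur. Up to $\sim$ there are four exceptional
vectors, and $\kappa=4$ for each. They therefore give the branches of a
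single solution, that with $v=(\frac12,\frac16)$. Jacobi's product
formulae give
$$
P_v=\frac{\vartheta_4^2}{\vartheta_3^2}\,
\frac{\theta_3^2(\frac16|\tau)}{\theta_4^2(\frac16|\tau)}
=\frac{\vartheta_4(\tau)\,\vartheta_4(3\tau)}
{\vartheta_3(\tau)\,\vartheta_3(3\tau)},
\qquad\text{so}\qquad P_v^4=x(\tau)\,x(3\tau).
$$
Let $\sigma\tau=(3\tau-2)/(6\tau-3)$, which is not in $\Gamma(1)$. The
points $\sigma\tau$ and $3\sigma\tau$ are the images of $3\tau$ and
$\tau$ under the matrices $\smat1{-2}2{-3}$ and $\smat3{-2}2{-1}$ of
$\Gamma(2)$. Thus $\sigma$ preserves $P_v^4$. It has a fixed point in
$\Hp$, where $P_v\ne0$, so it preserves $P_v$ as well.
\end{example}

\end{document}
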